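# Band flattening and the Bloch–Wannier transition of gap solitons in moiré lattices at strong spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent computations suggest that Rashba spin-orbit coupling (SOC) flattens the bands of a spin-1 condensate in a moiré lattice (ML), lowers the norm threshold of gap solitons (GSs), and turns Bloch-type GSs into Wannier-type ones. We prove asymptotic laws for these effects at large SOC strength $\gamma$, in the full continuum model. In every periodic ML, each low band and each gap between low bands has width $O(\gamma^{-1/2})$. Three sharper results hold in shallow MLs. The lowest bandwidth is $\gamma^{-1/2}$ times an explicit periodic function of $\gamma$. The threshold of stable GSs decays faster than any power of $\gamma$. The least norm at which a GS fits into one lattice cell has exact order $\gamma^{-1/2}$. Strong SOC therefore does create tightly localized GSs of small norm, but only far above the existence threshold.

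## I. Introduction

Gap solitons (GSs) are self-trapped states whose chemical potential lies in a spectral gap of a lattice. In two dimensions (2D), they normally require a finite norm and spread over many cells near a band edge [1]. Besides these Bloch-type (BT) states, nearly flat bands support Wannier-type (WT) GSs, which stay tight at very small norms [2]. Moiré lattices (MLs) are a convenient source of such bands [3].

Spin-orbit coupling (SOC) also flattens bands [4]. This effect has recently been studied numerically for GSs in 2D Zeeman lattices and in 3D lattices [5]. The closest work is that of He *et al.* [6] on a spin-1 condensate with Rashba SOC in an ML. They found numerically that the lowest bandwidth decreases with the SOC strength in an oscillatory way, while the norm threshold drops and the GSs contract. They interpreted this as a BT–WT transition, and suggested that strong SOC yields WT GSs even in lattices of small depth and period. No law for any of these effects was derived.

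The analytical results known to us concern systems without a lattice. Strong Rashba SOC favors elongated wave packets and nearly flat dispersion in wires [7]. In free space, stable ground states exist at all small norms [8]. The scaling exponents for a ring of dispersion minima are known from the biharmonic Schrödinger equation [9].

In this work we treat the lattice problem at strong SOC. We show that its low spectrum is governed by 1D Schrödinger operators on straight lines. We then prove the suggestion of Ref. [6] and, for shallow MLs, find the exact order of the norm it requires. We also show that a flat band and a tiny threshold do not by themselves indicate WT GSs.

The model is introduced in Sec. II. Section III treats the bands, the existence and stability of GSs, their threshold, and the BT–WT transition. Section IV concludes.

## II. Model

We use the Gross–Pitaevskii equation of Ref. [6],

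$$i\partial_t\psi=H\psi+c_0|\psi|^2\psi+c_2(\psi^\dagger\mathbf F\psi)\cdot\mathbf F\psi ,\tag{1}$$

$$H=T+V,\quad T=\frac{p^2+\gamma^2}{2}+\gamma(F_xp_y-F_yp_x),\quad V=-\frac v2\sum_{d\in\mathcal D}e^{id\cdot r}.\tag{2}$$

Here $p=-i\nabla$, $\mathbf F$ are the spin-1 matrices, and $\mathcal D$ consists of the eight unit vectors along the axes of two square sublattices twisted by $\theta$. We have shifted the energy, aligned $x$ with one sublattice, and rescaled the sublattice period $a$ to $2\pi$. If $V_0$ and $\gamma_0$ denote the depth and SOC strength in Ref. [6], then $v=V_0a^2/8\pi^2$ and $\gamma=\gamma_0a/2\pi$. The norm $N=\|\psi\|^2$ and $c_{0,2}$ are unchanged.

The angle $\theta$ is Pythagorean throughout. Identify the plane with $\mathbb C$. Up to a quarter turn, $e^{i\theta}=z/z^*$, where the real and imaginary parts of $z$ are coprime integers of opposite parity, and $\bar c=|z|^2\ge5$. The reciprocal lattice is $\Gamma=\mathbb Z[i]/z^*$. With $b=1/\bar c$ and $k_M=(1+i)/2z^*$, every $d\in\mathcal D$ satisfies

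$$\Gamma\cdot d=b\mathbb Z,\qquad \Gamma\cap\mathbb Rd=\mathbb Zd,\qquad k_M\cdot d\in b/2+b\mathbb Z .\tag{3}$$

Point symmetries combined with spin rotations make all eight directions equivalent.

Put $S=|p|-\gamma$. The kinetic matrix is

$$T=U\Lambda U^\dagger,\qquad \Lambda=\tfrac12\,\mathrm{diag}\big(S^2,\;p^2+\gamma^2,\;(|p|+\gamma)^2\big),\tag{4}$$

where the unitary $U$ is a smooth function of $p/|p|$. Thus $H\ge S^2/2+V$. The first column $\chi(p)$ of $U$ is a fully polarized spinor. It changes by $O(1/\gamma)$ under a unit shift of $p$ when $|p|\ge\gamma/2$.

We often use the IMS localization formula [10] in momentum space. Let real functions $\xi_j(p)$ satisfy $\sum\xi_j^2=1$ and $\sum|\nabla\xi_j|^2\le Cw^{-2}$. Then $\psi_j=\xi_j\psi$ obey

$$\langle\psi,H\psi\rangle=\sum_j\langle\psi_j,H\psi_j\rangle+O(w^{-2})\|\psi\|^2,\tag{5}$$

because $1-\sum\xi_j(p)\xi_j(p+d)=\frac12\sum[\xi_j(p)-\xi_j(p+d)]^2$. The same holds for any other kinetic term depending only on $p$. When each $\xi_j$ is supported in a disk of radius $w$ about a point $p_j$, we call the $\psi_j$ *pieces of radius $w$*.

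Below, $\gamma$ is large and the lattice is fixed. Positive constants $C,c$ do not depend on $\gamma$, $N$, or the quasimomentum $k$, and $\asymp$ denotes two-sided bounds with such constants. For Bloch functions, scalar products are cell averages.

## III. Results and discussion

### A. The band-gap structure at arbitrary depth

Let $\mu_1(k)\le\mu_2(k)\le\dots$ be the bands, $\Delta_n$ their widths, and $\mu_0=\min\mu_1$. For a unit vector $e$, define the scalar operator $h_e$ and the number $\varepsilon_*$ by

$$h_e=\tfrac12(e\cdot p)^2+V,\qquad \varepsilon_*=\inf_e\,\inf\operatorname{spec}h_e .\tag{6}$$

Thus $\varepsilon_*$ is the lowest energy of a particle restricted to a straight line in the ML.

**Result 1.** *For every depth $v$, every $n$, and all $k$,*

$$|\mu_n(k)-\varepsilon_*|\le C_n\gamma^{-1/2}.\tag{7}$$

*Hence the first $n$ bands and the gaps between them have widths $O(\gamma^{-1/2})$.*

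*Lower bound.* Take pieces of radius $w=\gamma^{1/4}$. Those with $|p_j|<\gamma/2$ have energy of order $\gamma^2$. On any other piece, $S=S_0+O(\gamma^{-1/2})$, where $S_0=e\cdot p-\gamma$ and $e=p_j/|p_j|$. Therefore $S^2\ge(1-\gamma^{-1/2})S_0^2-C\gamma^{-1/2}$. Since $S_0^2/2+V$ is gauge equivalent to $h_e$ and $V$ is bounded, Eq. (5) gives $H\ge\varepsilon_*-C\gamma^{-1/2}$.

*Upper bound.* Choose $e$ and a Bloch function whose $h_e$ energy is below $\varepsilon_*+w^{-2}$. By Eq. (5), one of its normalized pieces has energy at most $\varepsilon_*+Cw^{-2}$. Write this piece as $e^{iq\cdot r}f$, with $f$ periodic and Fourier supported in $|G|\le2w$. Put $s_0=e\cdot q$. Then $\|(e\cdot p+s_0)f\|\le C$, so $s_0=O(w)$.

Let $e_t$ be $e$ rotated by the angle $t$, and set

$$E(t,s)=\tfrac12\|(e_t\cdot p+s_0+s)f\|^2+\langle f,Vf\rangle\ge\varepsilon_* .$$

Expanding the squares gives $E(t,s)+E(-t,-s)=2E(0,0)+O(s^2+w^2t^2)$. Both terms on the left are at least $\varepsilon_*$, so

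$$E(t,s)\le\varepsilon_*+C(w^{-2}+s^2+w^2t^2).\tag{8}$$

Next, within $C\sqrt\gamma$ of any point $P$ on the circle of radius $\gamma+s_0$, there is a point of $k+\Gamma$ at distance $O(\gamma^{-1/4})$ from the circle. This is a variant of the Bambah–Chowla argument [11]. Minkowski's theorem gives a nonzero $G\in\Gamma$ with $|G\cdot P|/|P|\le\gamma^{-1/4}$ and $|G|\le C\gamma^{1/4}$. Start from $p\in k+\Gamma$ inside the circle with $|p-P|\le C$, and choose the sign of $G$ so that $G\cdot p\ge0$. The points $p+jG$ leave the circle within a distance $C\sqrt\gamma$. Until then, each step changes their modulus by $O(\gamma^{-1/4})$, which proves the claim.

We can thus select $n$ such points $p_l$, at mutual distances above $\sqrt\gamma$ and at angles $O(\gamma^{-1/2})$ from $e$. The Bloch functions $\chi(p)e^{ip_l\cdot r}f$ are orthogonal and are not coupled by $H$. Their energies are $E(t_l,s_l)+O(\gamma^{-1/2})$, with $t_l=O(\gamma^{-1/2})$ and $s_l=O(\gamma^{-1/4})$. Equation (8) and the min-max principle give Eq. (7). ∎

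### B. Energy bounds in shallow lattices

For fixed $y$, let $u(x,y)>0$ be the $2\pi\bar c$-periodic ground state of $-\partial_x^2/2+V$, with energy $\varepsilon(y)$. We normalize it by $\langle u^2\rangle_x=1$, where $\langle\cdot\rangle_x$ is the average over $x$. The function $u$ is smooth and has the periodicity of the ML. The function $\varepsilon$ is even and, by Eq. (3), $2\pi$-periodic.

Perturbation theory gives $u=1+O(v)$ and $\varepsilon=-v\cos y+O(v^2)$, together with derivatives. For small $v$, therefore, $\varepsilon(y)-\varepsilon(0)\ge\frac v2(1-\cos y)$. At $y=0$ we define

$$m=\langle u^{-2}\rangle_x,\quad \alpha_1=\langle u_xu_y\rangle_x,\quad \alpha=\frac12\sqrt{\frac{\varepsilon''}{m}}-|\alpha_1|=\frac{\sqrt v}{2}\,[1+O(v)].\tag{9}$$

We call the ML *shallow* if $0<v\le v_0(\theta)$, where $v_0$ is small enough for these statements and for Eq. (10) below. It does not depend on $\gamma$.

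For a real periodic function $W$, put $\mathcal L_e[W]=V-\frac12(W^2+e\cdot\nabla W)$. Then

$$h_e=\tfrac12(e\cdot p-iW)(e\cdot p+iW)+\mathcal L_e[W].$$

Let $\phi$ be the signed angle from the nearest direction in $\mathcal D$ to $e$, and take that direction to be $\hat x$. We claim that for some $\phi_0>0$ and each $e$ there is a $W$ with

$$\mathcal L_e[W]-\varepsilon(0)\ge\begin{cases}c\,(|\phi|+1-\cos y),&|\phi|\le\phi_0,\\ c,&|\phi|>\phi_0.\end{cases}\tag{10}$$

Moreover, for each $\eta>0$ and all sufficiently small $|\phi|$, there is another $W$ with

$$\mathcal L_e[W]-\varepsilon(0)\ge(\alpha-\eta)|\phi|.\tag{11}$$

These $W$ and their derivatives are bounded uniformly in $e$. In particular, $\varepsilon_*=\varepsilon(0)$, so the valleys of the sublattices are optimal lines.

*Proof of Eq. (10).* Take $W=W_0+B$, with $W_0=u_x/u$ and $B=-\lambda\,\mathrm{sgn}(\phi)\,\tau(y)/u^2$. Since $W_0^2+\partial_xW_0=2(V-\varepsilon)$ and $\partial_xB+2W_0B=0$,

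$$\mathcal L_e[W]=\varepsilon(y)-\tfrac12B^2-\tfrac12\sin\phi\,\partial_yW+\tfrac12(1-\cos\phi)\,\partial_xW .\tag{12}$$

For $\tau=\sin y$ and $\lambda=Kv\le1$, this is at least

$$\varepsilon(0)+\big(\tfrac v2-2K^2v^2-\tfrac12Kv|\phi|\big)(1-\cos y)+\big(\tfrac K2-C\big)v|\sin\phi| ,$$

with $C$ independent of $K$ and $v$. Choose $K=2C+2$. Then choose $\phi_0\le1/(4K)$ below one third of the least angle in $\mathcal D$. For small $v$, the first case follows.

If $|\phi|>\phi_0$, then $|e\cdot d|\ge\sin\phi_0$ for all $d\in\mathcal D$. The equation $e\cdot\nabla W=2V$ then has a periodic solution $W=O(v)$. It gives $\mathcal L_e[W]=-W^2/2=O(v^2)$, whereas $\varepsilon(0)=-v+O(v^2)$. This proves the second case.

*Proof of Eq. (11).* Now take $0<\lambda<\sqrt{\varepsilon''(0)/m}$. On $|y|\le\pi$, let $\tau$ be smooth, equal to $y$ near $0$, and supported in $|y|\le\delta$, with $|\tau|\le|y|$. Equation (12) reads $\mathcal L_e[W]=\varepsilon-J+O(\phi^2)$, where $J=(B^2+\phi\,\partial_yW)/2$.

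Let $Z$ be the periodic solution of $\partial_x(u^2Z)=2u^2(\langle u^2J\rangle_x-J)$ with $\langle u^2Z\rangle_x=0$. Writing $O_\tau$ for bounds that depend on $\tau$, we find

$$\mathcal L_e[W+Z]=\varepsilon-\langle u^2J\rangle_x+O(|\tau|^3)+O_\tau(|\phi y|+\phi^2),$$

$$\langle u^2J\rangle_x=\tfrac12\lambda^2m\tau^2-\tfrac12\lambda|\phi|-\alpha_1\phi+O(|y|\tau^2)+O_\tau(|\phi y|).$$

For small $\delta$ we have $\varepsilon(y)-\varepsilon(0)-(\lambda^2m/2+C\delta)\tau^2\ge cy^2$. This absorbs the $|\phi y|$ terms at a cost $O(\phi^2)$, so

$$\mathcal L_e[W+Z]\ge\varepsilon(0)+(\lambda/2-|\alpha_1|)|\phi|-C\phi^2 .$$

Taking $\lambda$ close to $\sqrt{\varepsilon''(0)/m}$ proves Eq. (11).

*Transfer to finite $\gamma$.* With $\mathcal K_W=i[S,W]-e\cdot\nabla W$, we have the identity

$$\tfrac12S^2+V=\tfrac12(S-iW)(S+iW)+\mathcal L_e[W]-\tfrac12\mathcal K_W .\tag{13}$$

The Fourier kernel of $\mathcal K_W$ is $i\hat W(G)[S(p+G)-S(p)-e\cdot G]$. Put $\omega(p)=\big|p/|p|-e\big|+1/\gamma$. For $|p|\ge\gamma/3$, the bracket is bounded by $C(1+|G|^2)\omega(p)$. By symmetry, the same bound holds with $p+G$ in place of $p$. For $\psi$ with Fourier support in $|p|\ge\gamma/3$, it follows that

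$$\|\mathcal K_W\psi\|\le C\|\omega\psi\|,\qquad |\langle\psi,\mathcal K_W\psi\rangle|\le C\langle\psi,\omega\psi\rangle .\tag{14}$$

Take pieces of radius $w=\gamma^{1/3}$. For $|p_j|\ge\gamma/2$ and $e=p_j/|p_j|$, we obtain

$$\langle\psi_j,H\psi_j\rangle\ge\langle\psi_j,(\mathcal L_e[W]-C\gamma^{-2/3})\psi_j\rangle .\tag{15}$$

Equations (5), (10), and (15) give $H-\varepsilon_*\ge c|\phi(p)|-C\gamma^{-2/3}$. Also, $H-\varepsilon_*\ge|S|-C$. We combine these bounds with weights $1-1/\gamma$ and $1/\gamma$. For a large enough $C_0$, the *excess energy*

$$X[\psi]=\langle\psi,(H-\varepsilon_*+C_0\gamma^{-2/3})\psi\rangle$$

then satisfies

$$\big\langle\psi,\big(\gamma^{-1}\mathrm{dist}(p,\gamma\mathcal D)+\gamma^{-2/3}\big)\psi\big\rangle\le CX[\psi].\tag{16}$$

If $\psi$ has Fourier support in the sector $\Sigma=\{|p|\ge2\gamma/3,\ |\arg p|\le\phi_0/2\}$, then also

$$\langle\psi,(1-\cos y)\psi\rangle+\|S(\psi/u)\|^2\le CX[\psi].\tag{17}$$

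The bound on the first term follows from Eqs. (10) and (15), with Eq. (5) applied to $H-c(1-\cos y)$. For the second term, use Eq. (13) with $e=\hat x$ and $W=W_0$, so that $\mathcal L_e[W]=\varepsilon(y)$. Equations (14) and (16) give $\|(S+iW_0)\psi\|^2\le CX[\psi]$. They also control the last term in

$$S(\psi/u)=u^{-1}(S+iW_0)\psi-i\mathcal K_{1/u}\psi .$$

Equations (16) and (17) hold both for localized functions and for Bloch functions.

### C. The width of the lowest band

**Result 2.** *In a shallow ML, as $\gamma\to\infty$,*

$$\Delta_1=\alpha\sqrt{\frac{1+\{2\bar c\gamma\}}{\bar c\gamma}}\;[1+o(1)],\tag{18}$$

*uniformly while the fractional part $\{2\bar c\gamma\}$ stays away from $1$. Without this restriction, $\sqrt{\bar c\gamma}\,\Delta_1$ has lower limit $\alpha$ and upper limit $\sqrt2\,\alpha$.*

The exponent in Result 1 is therefore optimal. In the units of Ref. [6], the bandwidth oscillates with period $\pi/(\bar ca)$ in the SOC strength, under a decreasing envelope. This is the kind of behavior reported there.

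*Trial states.* Let $f$ be real, periodic, and normalized. Let $p_0=(\gamma+s)e$ with $s=O(\gamma^{-1/2})$. Write $S(p_0+G)=s+e\cdot G+\sigma(G)$. Then $|\sigma(G)|\le C|G|^2/\gamma$ and $|\sigma(G)-\sigma(-G)|\le C|G|^3/\gamma^2$. Since $|\hat f|^2$ is even, $\psi=\chi(p)e^{ip_0\cdot r}f$ satisfies

$$\langle\psi,H\psi\rangle=\langle f,h_ef\rangle+O\big(\gamma^{-1}+\gamma^{-2}\|\nabla^2f\|^2\big).\tag{19}$$

For $|\phi|\le C\gamma^{-1/2}$, take $f\propto u\,\mathcal G(y+\phi\zeta)$. Here $\zeta$ is periodic with $\partial_x\zeta=u^{-2}/\langle u^{-2}\rangle_x-1$. The function $\mathcal G$ is the $2\pi$-periodization of $e^{-y^2/2\ell^2}$, with $\ell^2=|\phi|/\sqrt{m\varepsilon''(0)}+\gamma^{-2/3}$. Integration by parts gives

$$\langle u\mathcal G,h_eu\mathcal G\rangle=\int u^2\Big[\mathcal G^2\Big(\varepsilon-\phi\frac{u_{xy}}u+O(\phi^2)\Big)+\frac{\mathcal G'^2}2\Big(\frac{\phi\,u^{-2}}{\langle u^{-2}\rangle_x}+O(\phi^2)\Big)^2\Big].$$

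Since $|\phi|\ll\ell\ll1$, the Gaussian integrals yield

$$\langle f,h_ef\rangle=\varepsilon_*+\frac{\varepsilon''(0)\ell^2}4+\frac{\phi^2}{4m\ell^2}+\alpha_1\phi+o(\ell^2).\tag{20}$$

The error in Eq. (19) is $O(\gamma^{-1}+\gamma^{-2}\ell^{-4})=O(\gamma^{-2/3})$. Taking $\phi=0$ and using Eq. (16), we get

$$\mu_0=\varepsilon_*+O(\gamma^{-2/3}).\tag{21}$$

*Upper bound.* Given $k$, let $\kappa_d\in[0,b)$ be $\gamma-k\cdot d$ modulo $b$. For $d=\hat x$, the line $p_x=\gamma-\kappa_d$ carries points of $k+\Gamma$ at unit spacing. Choose $p_0$ on it with $p_y=\pm\sqrt{2\gamma\kappa_d}+O(1)$, the sign being opposite to that of $\alpha_1$. Then $s=O(\gamma^{-1/2})$, and Eqs. (19) and (20) give, uniformly in $k$,

$$\mu_1(k)\le\varepsilon_*+\alpha\sqrt{2\kappa_d/\gamma}+o(\gamma^{-1/2}).$$

Since $\kappa_d+\kappa_{-d}\equiv2\gamma$ modulo $b$, one of these two numbers is at most $\kappa_*=\frac b2(1+\{2\gamma/b\})$. This proves the upper bound in Eq. (18) for all large $\gamma$.

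*Lower bound.* By Eq. (3), all eight $\kappa_d$ have a common value $\kappa$ at $k=0$, and likewise at $k=k_M$. The two values are $\kappa_*$ and $\kappa_*-b/2$, in some order. Fix one of these $k$, and suppose that $\eta\le\kappa\le b-\eta$ for a small $\eta>0$.

Split a Bloch function into pieces of radius $w=\gamma^{1/3}$. Those with $|p_j|<3\gamma/4$ have very large energy. If $|\phi(p_j)|\ge\sqrt{2(\kappa-\eta)/\gamma}$, then Eqs. (10), (11), and (15) bound the energy of the piece below by

$$\varepsilon_*+(\alpha-\eta)\sqrt{2(\kappa-\eta)/\gamma}-C\gamma^{-2/3}.\tag{22}$$

For a remaining piece, take $p\in k+\Gamma$ with $|p-p_j|\le2w$ and $|S(p)|\le1$. Then

$$S=p_x-\gamma+\gamma\phi^2/2+o(1)\in[-\kappa-o(1),\,-\eta+o(1)]+b\mathbb Z .$$

Hence $|S|\ge\eta/2$ at all points of $k+\Gamma$ in this disk. Since $1/u$ is smooth, the disk contains all but $o(1)$ of the norm of $\psi_j/u$. Equation (17) then gives $X[\psi_j]\ge c\eta^2\|\psi_j\|^2$, so the bound (22) holds again.

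By Eq. (5), expression (22) bounds $\mu_1(k)$ below. Taking $\kappa=\kappa_*$ and then $\eta\to0$ proves Eq. (18). When $\{2\gamma/b\}$ is close to $1$, we use $\kappa=\kappa_*-b/2$ instead, which gives the stated lower limit. ∎

### D. Existence and stability of the gap solitons

A GS is a nonzero solution $e^{-i\mu t}\psi$ of Eq. (1) with $\psi\in H^1(\mathbb R^2)$ and $\mu$ in a gap, which may be the semi-infinite one. The energy is $\langle\psi,H\psi\rangle-Q[\psi]/2$, where

$$Q[\psi]=-\int\big(c_0|\psi|^4+c_2|\psi^\dagger\mathbf F\psi|^2\big)\le g\|\psi\|_4^4,\qquad g=\max(-c_0,\,-c_0-c_2).$$

We assume $g>0$. This is necessary for GSs below $\mu_0$, and it covers both the antiferromagnetic and the ferromagnetic parameters of Ref. [6].

The binding energy per particle is

$$\beta(N)=\sup_{\|\psi\|=1}\mathcal B_N[\psi],\qquad \mathcal B_N[\psi]=\tfrac N2Q[\psi]-\langle\psi,(H-\mu_0)\psi\rangle .$$

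It is convex and $\beta(0)=0$. Consequently,

$$\mathcal B_N[\psi]\le t\beta(tN)\le t^2\beta(N)\qquad\text{if }\|\psi\|^2=t\le1 .\tag{23}$$

As in Weinstein's theory of excitation thresholds [12], $\beta(N)>0$ exactly when $N$ exceeds

$$N_{\rm th}=\inf_{Q[\psi]>0}\frac{2\|\psi\|^2\langle\psi,(H-\mu_0)\psi\rangle}{Q[\psi]} .\tag{24}$$

Let $N_T\approx5.85$ be the Townes norm. *For $N_{\rm th}<N<N_T/g$, energy minimizers exist, are GSs with $\mu<\mu_0$, and form an orbitally stable set.* We call them ground states.

The proof is the standard one [13]. The sharp Gagliardo–Nirenberg inequality [12] bounds maximizing sequences for $\beta$ in $H^1$. Since $\beta>0$, their $L^4$ norms stay away from zero. After lattice translations, a subsequence therefore has a weak limit of squared norm $t>0$. The Brezis–Lieb lemma and Eq. (23) give $\beta\le[t^2+(1-t)^2]\beta$. Thus $t=1$ and the convergence is strong. The normalized limit has $\mu=\mu_0-\beta-NQ/2<\mu_0$. This compactness, with conservation of norm and energy, gives orbital stability in $H^1$.

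We will need trial spinors with $Q>0$. The time reversal $(\Theta\psi)_j=(-1)^j\psi_{-j}^*$ commutes with $T$ and $H$. For $\chi_0=\chi(\hat x)$ and scalar $f$,

$$Q[f\chi_0]=-(c_0+c_2)\|f\|_4^4,\qquad Q[(1+\Theta)f\chi_0]=-4c_0\|f\|_4^4 .\tag{25}$$

One of these is at least $g\|f\|_4^4$. Applying $1+\Theta$ increases the nonnegative forms of $1$, $T$, and $H-\mu_0$ at most fourfold.

### E. The norm threshold

**Result 3.** *In a shallow ML, for every $n$,*

$$N_{\rm th}\le C_n\gamma^{-n}.\tag{26}$$

We write $O(\gamma^{-\infty})$ for such bounds. The proof confines the lowest Bloch wave to one valley at a negligible energy cost.

*Step 1: concentration in momentum.* Let $\Phi$ be a normalized Bloch eigenfunction with eigenvalue $\mu_0$. Let a cutoff $\xi(p)$ have gradient $O(\gamma^{-1/2})$ and support in $\mathrm{dist}(p,\gamma\mathcal D)\ge\sqrt\gamma$. By Eqs. (16) and (21),

$$c\gamma^{-1/2}\|\xi\Phi\|^2\le\langle\xi\Phi,(H-\mu_0)\xi\Phi\rangle=\tfrac12\langle\Phi,[\xi,[V,\xi]]\Phi\rangle .$$

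The right side is at most $C/\gamma$ times the weight of $\Phi$ within unit distance of $\operatorname{supp}\xi$. Each member of a nested sequence of cutoffs thus gains a factor $\gamma^{-1/2}$. Hence the weight at distances above $2\sqrt\gamma$ is $O(\gamma^{-\infty})$.

By symmetry, we may assume that the disk $|p-\gamma\hat x|\le3\sqrt\gamma$ carries weight at least $1/9$. Restrict $\Phi$ to this disk, keeping its name. Then $\|\Phi\|\asymp1$ and $(H-\mu_0)\Phi=O(\gamma^{-\infty})$.

*Step 2: smoothness in $p_y$.* On $A(p)=U^\dagger(p)\hat\Phi(p)$, the Hamiltonian acts as

$$\tilde HA(p)=\Lambda(p)A(p)+\sum_dv_d(p)A(p-d),\qquad v_d=-\tfrac v2U^\dagger(p)U(p-d).$$

Put $t=\gamma^{-1/6}$. On $|p-\gamma\hat x|\le4\sqrt\gamma$, for $l\ge1$, we have $\partial_{p_y}^lS=O(t^{3l})$ and

$$|\partial_{p_y}^l\Lambda_{ii}|\le C_lt^{3l}(1+\Lambda_{ii}),\qquad|\partial_{p_y}^lv_d|\le C_lt^{3l}.\tag{27}$$

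Define $DA(p)=A(p+\hat y)-A(p)$, and put

$$a_n=\|D^nA\|,\qquad b_n=\|(1+\Lambda)^{1/2}D^nA\|,\qquad x_n=\langle D^nA,(\tilde H-\mu_0)D^nA\rangle .$$

With constants depending on $n$,

$$b_n^2\le x_n+Ca_n^2,\qquad a_{n+1}^2\le C(x_n+t^4a_n^2),\qquad x_n\le Cb_n\Big[\sum_{l=1}^nt^{3l}b_{n-l}+O(\gamma^{-\infty})\Big].$$

The first inequality holds because $V$ is bounded. The second is Eq. (17), since $|e^{iy}-1|^2=2(1-\cos y)$ and $DU=O(1/\gamma)$. The third follows by applying $D^n$ to $(\tilde H-\mu_0)A$, using the discrete Leibniz rule and Eq. (27).

Suppose that $a_n=O(t^n)$ and $b_j=O(t^j)$ for $j<n$. The three inequalities give in turn $b_n=O(t^n)$, $x_n=O(t^{2n+2})$, and $a_{n+1}=O(t^{n+1})$. By induction,

$$b_n=O(t^n)\qquad\text{for all }n.\tag{28}$$

*Step 3: a flat direction.* Fix an integer $M$. For $0\le s<1$, define the Newton interpolant

$$(I_sA)(p+s\hat y)=\pi_p(s)=\sum_{j<M}\binom sjD^jA(p).$$

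It is a Bloch vector whose quasimomentum is shifted by $s\hat y$. The map $I_s$ commutes with shifts by $\Gamma$.

For a coefficient $h$ of $\tilde H$, the difference $hI_sA-I_s(hA)$ is the error of interpolating $h\pi_p$ at $M$ nodes. It is therefore bounded by

$$C\sup|\partial^M(h\pi_p)|\le C\sum_{j\le i<M}\sup|\partial_{p_y}^{M-j}h|\;|D^iA(p)| ,$$

with suprema over the segment spanned by the nodes and $p+s\hat y$. Pair this with $I_sA$, treating $\Lambda$ componentwise and sharing the weight $1+\Lambda_{ii}$ equally between the two factors. Equations (27) and (28) give

$$\langle I_sA,(\tilde H-\mu_0)I_sA\rangle=O(t^M).\tag{29}$$

*Step 4: a state on one valley.* Superpose these Bloch waves:

$$\Psi(r)=\int_0^1ds\sum_p(UI_sA)(p+s\hat y)\,e^{i(p+s\hat y)\cdot r}.$$

This function is Bloch periodic in $x$ and square integrable in $y$. We measure its integrals per unit length in $x$. By Eq. (3), the segments $p+[0,1)\hat y$ do not overlap. Plancherel's theorem gives $\|\Psi\|\asymp1$ and $\langle\Psi,(H-\mu_0)\Psi\rangle=O(t^M)$.

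Equation (28) also gives $\Psi=\Phi\int_0^1e^{isy}ds+O(t)$ in $L^2$. The rectangle $[0,2\pi\bar c]\times[-\pi,\pi]$ is a unit cell. Hence a fixed fraction of the norm of $\Psi$ lies in $|y|\le\pi$, and the Cauchy–Schwarz inequality gives $\|\Psi\|_4\ge c$.

The upper two components of $I_sA$ are $O(1/\gamma)$ by Eq. (28), and $\chi-\chi_0=O(\gamma^{-1/2})$ on its support. The part of $\Psi$ orthogonal to $\chi_0$ is thus $O(\gamma^{-1/2})$ in $L^2$. Its Fourier support has measure $O(\gamma)$, so it is $O(\gamma^{-1/4})$ in $L^4$ by Bernstein's inequality.

Finally, set $\psi=\eta(x/L)\Psi$. Here $L$ is a multiple of $2\pi\bar c$, and $\eta$ is a smooth real function of compact support with $\sum_j\eta(\cdot-j)^2=1$. Replace $\psi$ by $(1+\Theta)\psi$ if Eq. (25) requires it. The real-space IMS formula gives

$$\|\psi\|^2\le CL,\qquad Q[\psi]\ge cL,\qquad\langle\psi,(H-\mu_0)\psi\rangle\le C(Lt^M+L^{-1}).$$

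With $L\asymp t^{-M/2}$, Eq. (24) yields $N_{\rm th}\le C\gamma^{-M/12}$. Since $M$ is arbitrary, Eq. (26) follows. ∎

### F. The transition between Bloch-type and Wannier-type solitons

Reference [6] distinguishes the two types by whether the GS stays tight at small norm. To quantify this, fix $n$ and consider all GSs with $\mu\le\max_k\mu_n(k)$. Let $N_W$ be the infimum of the norms of those that hold at least half of their norm in a disk of radius $\pi$. Any other fixed fraction and radius give the same result.

**Result 4.** *(a) At any depth, ground states exist for $C\gamma^{-1/2}\le N\le c$. For each $\delta>0$, all but a fraction $\delta$ of their norm lies in a square of side $C_\delta/(\gamma N^2)$. Their inverse participation ratio is $N^{-2}\|\psi\|_4^4\asymp\gamma^2N^3$.*

*(b) In a shallow ML, every GS with $\mu\le\max_k\mu_n(k)$ obeys, for all $r_0$ and $R\ge1$,*

$$\frac1N\int_{|r-r_0|<R}|\psi|^2\le C_nR\,\big(\gamma N^2+\gamma^{-1/4}\big).\tag{30}$$

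*Consequently, in a shallow ML,*

$$N_W\asymp\gamma^{-1/2}.\tag{31}$$

The exponents in (a) are those of the free ring dispersion [9]. Part (b) shows that no GS in the low gaps, stable or not, can use the lattice to localize at a norm of smaller order.

We need two inequalities, the first of which is of the type used in Ref. [9]:

$$\|f\|_4^4\le C\big(\gamma^{1/2}\|f\|^{5/2}\|Sf\|^{3/2}+\|f\|^2\|Sf\|^2\big),\tag{32}$$

$$\int_{|r-r_0|<R}|f|^2\le CR\,\|f\|\,\|Sf\| .\tag{33}$$

To obtain them, write $f=\int f_\varrho\,d\varrho$, where $f_\varrho$ is the contribution of the circle $|p|=\varrho$. Let $\nu(\varrho)$ be the $L^2$ norm of $\hat f$ on that circle. The Stein–Tomas and Agmon–Hörmander estimates [14] state, respectively, that

$$\|f_\varrho\|_6\le C\varrho^{1/6}\nu(\varrho),\qquad \|f_\varrho\|_{L^2(|r-r_0|<R)}\le CR^{1/2}\nu(\varrho).$$

A weighted Cauchy–Schwarz inequality gives $\int\nu\,d\varrho\le C(\|f\|\|Sf\|)^{1/2}$, and Eq. (33) follows. For Eq. (32), apply $\|f\|_4^4\le\|f\|\|f\|_6^3$ to the part with $|p|\le2\gamma$. On the rest $|p|\le2S$, and the ordinary Gagliardo–Nirenberg inequality suffices.

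*Proof of (a).* For normalized $\psi$, we have $\langle\psi,(H-\mu_0)\psi\rangle\ge\frac12\|S\psi\|^2-8v$. Equation (32) then gives $\beta\le C(\gamma^2N^4+1)$ for small $N$.

For the converse bound, take the Knapp-type packet $\chi(p)f$ with $f\propto e^{i\gamma x}f_0(x/L,\,y\sqrt{\gamma/L})$. Here $\hat f_0$ is smooth with compact support, and $\gamma L$ is large. On the Fourier support $S=O(1/L)$, and after normalization $\|f\|_4^4\asymp\gamma^{1/2}L^{-3/2}$. By the Hausdorff–Young inequality, replacing $\chi$ by $\chi_0$ causes a relative $L^4$ error $O((\gamma L)^{-1/2})$. Equation (25) gives

$$\beta\ge cN\gamma^{1/2}L^{-3/2}-CL^{-2}-8v .$$

Take $L$ to be a large multiple of $1/(\gamma N^2)$. With suitable constants in the range of $N$, we obtain $\beta(N)\asymp\beta(2N)\asymp\gamma^2N^4$. Ground states therefore exist by Sec. III D.

For a normalized ground state,

$$\beta(N)\le NQ/2\le\beta(2N)-\beta(N).$$

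Thus $Q\asymp\gamma^2N^3$ and $\|S\psi\|^2\le C\gamma^2N^4$. The bound $Q\le g\|\psi\|_4^4$ and Eq. (32) give the inverse participation ratio.

To bound the size, take $\eta_j=\eta((r-r_0)/R-j)$ with $j\in\mathbb Z^2$. Here $\eta$ is supported in a square of side $2$, $\sum\eta_j^2=1$, and $\int\eta^4\ge1-\delta$. Let $P$ be the largest fraction of the norm in a square of side $2R$. Equation (23) gives $\sum_j\mathcal B_N[\eta_j\psi]\le P\beta$. Averaging over $r_0$ and using the real-space IMS formula, we get

$$\beta-\delta NQ/2-C_\delta R^{-2}\le P\beta .$$

Hence $P\ge1-C\delta-C_\delta/(R^2\gamma^2N^4)$. This proves (a) and the upper bound in Eq. (31).

*Proof of (b).* We may assume $\gamma N^2\le1$, since otherwise Eq. (30) is trivial. Normalize $\psi$ and put $X=X[\psi]$. The stationary equation gives $\langle\psi,H\psi\rangle=\mu+NQ[\psi]$. By Result 1,

$$X\le C\gamma^{-1/2}+CN\|\psi\|_4^4 .\tag{34}$$

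Write $\psi=\xi_0\psi+\sum_d\xi_d\psi$. Each cutoff $\xi_d$ equals $1$ within $c\gamma$ of $\gamma d$, is supported in the corresponding copy of $\Sigma$, and has gradient $O(1/\gamma)$. Apply Eq. (5) to the partition $\xi/2$, $\sqrt{1-\xi^2/4}$. Together with Eq. (16), it gives $X[\xi\psi]\le CX$ for each of the nine cutoffs.

Equation (16) then gives $\|\xi_0\psi\|^2\le CX$, and hence $\|S\xi_0\psi\|^2\le CX$. Equation (17) applies to the other eight terms. Thus $\psi$ is a sum of nine terms, each a bounded function times some $f$ with $\|f\|\le C$ and $\|Sf\|^2\le CX$. Equations (32) and (34) yield

$$X\le C\big(\gamma^{-1/2}+N\gamma^{1/2}X^{3/4}+NX\big).$$

Since $N$ is small, $X\le C(\gamma^{-1/2}+\gamma^2N^4)$. Equation (33) now gives Eq. (30), and with it the lower bound in Eq. (31). ∎

Results 3 and 4 show that $N_{\rm th}/N_W$ vanishes faster than any power of $\gamma$. Throughout the window $N_{\rm th}<N\ll\gamma^{-1/2}$, stable GSs exist next to an almost flat band, yet each cell holds a vanishing fraction of their norm. By the first term in Eq. (17), their density concentrates along the valleys of the sublattices.

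## IV. Conclusions

We have derived the strong-SOC laws for the bands and GSs of a spin-1 condensate in a periodic ML. At any depth, the low bands collapse to the ground energy of a straight-line problem, and stable GSs fit into one cell at norms of order $\gamma^{-1/2}$. In shallow MLs, the lowest bandwidth follows the oscillating law (18), and the order $\gamma^{-1/2}$ of the localization norm cannot be improved. The existence threshold is smaller than any power of $1/\gamma$, so it does not locate the BT–WT transition.

These results are asymptotic. We have not evaluated $v_0(\theta)$ or the constants in the error terms, and we claim no quantitative fit at the moderate couplings used in Ref. [6]. A lower bound on $N_{\rm th}$, the sharp laws in deep lattices, and the quasiperiodic case are not settled here.

## References

[1] Z. Shi and J. Yang, Phys. Rev. E **75**, 056602 (2007); B. Ilan and M. I. Weinstein, Multiscale Model. Simul. **8**, 1055 (2010).

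[2] G. L. Alfimov, P. G. Kevrekidis, V. V. Konotop, and M. Salerno, Phys. Rev. E **66**, 046608 (2002); C. Wang, Y. Zhang, and V. V. Konotop, Phys. Rev. A **108**, 013307 (2023).

[3] Q. Fu *et al.*, Nat. Photonics **14**, 663 (2020).

[4] Y. Zhang and C. Zhang, Phys. Rev. A **87**, 023611 (2013); H.-Y. Hui, Y. Zhang, C. Zhang, and V. W. Scarola, Phys. Rev. A **95**, 033603 (2017).

[5] C. Wang, Y. Zhang, and V. V. Konotop, arXiv:2601.04858; L. Zeng, B. A. Malomed, Y. V. Kartashov, and X. Zhu, arXiv:2609.17092.

[6] J.-T. He, X.-P. Cheng, X.-W. Jin, H.-J. Li, J. Lin, and B. A. Malomed, arXiv:2601.09242.

[7] E. Berg, M. S. Rudner, and S. A. Kivelson, Phys. Rev. B **85**, 035116 (2012); E. I. Rashba, arXiv:1209.0828.

[8] H. Sakaguchi, B. Li, and B. A. Malomed, Phys. Rev. E **89**, 032920 (2014); T. Inui, arXiv:2604.19535.

[9] A. J. Fernández, L. Jeanjean, R. Mandel, and M. Mariş, arXiv:2010.01448; E. Lenzmann and T. Weth, arXiv:2110.10782.

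[10] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[11] R. P. Bambah and S. Chowla, Proc. Natl. Inst. Sci. India **13**, 101 (1947).

[12] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); Nonlinearity **12**, 673 (1999).

[13] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982); H. Brezis and E. Lieb, Proc. Am. Math. Soc. **88**, 486 (1983); P.-L. Lions, Ann. Inst. H. Poincaré C **1**, 109 and 223 (1984).

[14] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. IX; S. Agmon and L. Hörmander, J. Anal. Math. **30**, 1 (1976).
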